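# Self-Healing Distributed Arrays: Adaptively Secure Networking for Data Availability Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

Data availability sampling (DAS) needs a peer-to-peer network that keeps serving encoded data when most participants are malicious. Feist, Herold, Simkin, and Wagner formalized this task as a *robust distributed array* and solved it for static corruptions and for churn that is fixed in advance. An adversary that chooses its victims after looking at the network can erase their array one column at a time.

We construct a distributed array that is robust against a *fully adaptive* adversary. The adversary sees the entire state without delay. It chooses all addresses, arrivals, departures, and corruptions, and it may hold a large majority of both the parties and the bandwidth. A newcomer needs only one batch of random contacts. At all times, almost all honest parties can read almost all positions of every published file, and no file is ever lost. For a constant fraction of honest parties, bandwidth and per-file storage of a party are polynomial in the security parameter, and latency is logarithmic. The error probability of the network layer does not grow with the lifetime of the system.

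To our knowledge, no earlier sparse storage network tolerates adaptive corruptions together with continuous adaptive churn, even with an honest majority.

## 1 Introduction

A blockchain can scale only if its participants do not all download all of its data. In data availability sampling [ASBK21, HSW23], a proposer erasure-codes a block, and each client fetches a few random symbols. Some network has to store these symbols and answer the queries. Since blockchains aim to protect their users from a malicious majority, this network should tolerate one too.

**Robust Distributed Arrays.** Feist, Herold, Simkin, and Wagner [FHSW25] gave the first definition and provably secure construction of such a network. They hash parties into a grid, make every row and column a clique, and let each column store one chunk of the data. A single honest party keeps a column working.

**Adaptive Attacks.** Their analysis fixes the honest parties, and the times at which they join and leave, before the hash function is drawn. In a deployed system, the grid is public. An attacker can bribe or disconnect the few honest members of one column. That column is then lost for good, and the attacker can turn to the next. All data eventually disappears, although the network has many honest parties at every moment.

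Every sparse network faces this difficulty. An adaptive adversary can isolate any given party, destroy any given small group, and erase any given symbol. The question is whether such damage must accumulate:

> *Can a sparse, open network preserve and serve its data indefinitely against a malicious majority that adaptively controls both corruptions and churn?*

### 1.1 Our Contribution

We show that it can.

**Formal Model.** Our adversary knows the state of every party and the entire random oracle. It decides who joins under which address, who leaves, and who is corrupted. Honest parties have hard limits on upload and download, so flooding is also an available attack.

**Construction.** Our main result, stated precisely in Theorems 1 and 2, is the following. Here $\lambda$ is the length of addresses and hashes.

> **Main result (informal).** Suppose that every time window of a given length has at most $n$ active parties, of which at least $N$ stay honest and online throughout. Suppose that each newcomer receives one batch of random contacts. For every $\varepsilon>0$ and $1\le d\le\lambda$, there is a distributed array with latency $O(d)$ and bandwidth
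> $$N^{1/d}\cdot\mathrm{poly}(\lambda,\,n/N,\,1/\varepsilon)$$
> per party and round, in which each party stores a $\mathrm{poly}(\lambda/\varepsilon)/N$ fraction of the data. The adversary may have the upload bandwidth of $n$ honest parties. For every published file and at every later time, all but $\varepsilon N$ honest parties can read all but an $\varepsilon$ fraction of its positions, and these positions determine the whole file.

A constant $d$ gives constant latency, and $d=\lceil\log N\rceil$ removes the factor $N^{1/d}$. For $F$ stored files, the window has $O(Fd)$ rounds. In particular, the whole population may be replaced every $O(Fd)$ rounds, in an order that the adversary chooses adaptively.

**Scope.** As in [FHSW25], we assume synchrony, a coordinated setup, and external agreement on the handles of stored files. Our result establishes feasibility, and its polynomials are far too large for deployment.

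### 1.2 Related Work

**Networking for DAS.** The grid of [FHSW25] has about $\sqrt n$ connections per ordinary party and is concretely efficient. TCDA [TTL26] reduces its storage and dissemination costs by coding inside columns. Both tolerate arbitrarily many malicious parties, and both rely on the honest parties being placed independently of the adversary's choices.

**Adaptive Deletions.** The closest work is that of Fiat and Saia [FS07]. In their network, most surviving nodes can reach most items after an omniscient adversary deletes any constant fraction of the nodes. The population is fixed, and losses are not repaired. Saia et al. [SFGKS02] allow an ongoing attack, but require arrivals to outnumber deletions. Kuhn, Schmid, and Wattenhofer [KSW10] tolerate $O(\log n)$ adaptive joins and crashes per constant number of rounds.

**Heavy Churn.** Augustine et al. [AMMPRU13] store data under almost linear churn per round, against an oblivious adversary. Drees et al. [DGS16] and Götte et al. [GRS19] rebuild their overlays periodically to outrun an adversary whose view is outdated. These works have no Byzantine parties. Götte et al. also show that an adversary with a current view can disconnect the overlay. We therefore allow a few excluded parties, as in almost-everywhere agreement [DPPU88].

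**Byzantine Overlays.** Quorum-based hash tables and overlays [AS09, GHK13] need an honest majority. Gupta and Pandurangan [GP25] maintain a constant-degree expander under stochastic churn with $o(n/\log n)$ Byzantine nodes, which are corrupted on arrival. They conjecture that fully distributed protocols cannot tolerate $\omega(n/\log n)$. We tolerate any constant fraction below one. This does not refute their conjecture, because we use a setup, a larger degree, and a bound on adversarial bandwidth.

**Techniques We Build On.** Hashed committees, analyzed by a union bound over all attacks, come from [FS07]. Periodic rebuilding comes from [DGS16, GRS19]. Our encoding is a variant of the coded Merkle tree [YSLAKV20], built from Tanner codes on expanders [Tan81, SS96]. Repeated partial decoding goes back to fault-tolerant memories [Tay68]. Becchetti et al. [BCPTZ21] showed that edges chosen only on arrival give large-set expansion under non-adaptive churn. Padding requests is a standard defense against traffic amplification.

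Our main new step is a rebuilding procedure that needs neither secrecy nor majorities. The damage it leaves is bounded independently of the tolerated damage it starts with.

## 2 Notation and Model

**Parameters.** Logarithms are binary. Fix integers $\lambda\ge16$, $N\le n<2^\lambda$, $1\le d\le\lambda$, and $t,s,F\ge1$. Fix $0<\varepsilon<1$ with $N\ge2^{16}\lambda/\varepsilon$. Set $\delta=\varepsilon/(2^{10}\lambda)$, and define:

- $m=2^\mu$, the largest power of two that is at most $N$;
- $k=2^\ell$, the largest power of two that is at most $\delta m/32$;
- $K=4k$.

Then $k\ge1$ and $K=\Theta(\varepsilon N/\lambda)$. Moreover,
$$K\le\delta m/8\qquad\text{and}\qquad 10K\le N/2.\tag{1}$$

**Network Model.** Time proceeds in synchronous rounds. A party is identified with its $\lambda$-bit address, and addresses are not reused. A party is *active* from joining until leaving, and only active parties send messages. Channels are authenticated but public. Honest parties send only to addresses they have learned.

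A party is *up* in a round if it is active and honest for that entire round. A message from a party that is up in round $\tau$ arrives in round $\tau+1$. The adversary may erase the messages of a party that it corrupts or removes in the round of sending.

**Adversarial Model.** The adversary sees all states and messages, and knows the random oracle $H$ completely. At any moment it may add an honest or malicious party under an address of its choice, remove a party without notice, or permanently corrupt a party. It also schedules the interface calls of honest parties. The only computational assumption is collision resistance of a hash function $G:\{0,1\}^{4\lambda}\to\{0,1\}^\lambda$. Section 4.4 lists the remaining restrictions.

**Setup and Joining.** The initial parties receive the list of all initial parties, which may include malicious ones. Every honest party, initial or not, receives at most $t$ addresses when it joins. These are its *contacts*. Two parties are *linked* if one is a contact of the other.

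**Slots and Handles.** Rounds are grouped into *slots* of $R=2d+6$ rounds. An interface call is executed in the next slot that begins, and we regard it as made in that slot. An honest party makes at most $s$ calls per slot.

A public ledger has $F$ places, each holding at most one handle. A handle occupies one place for an interval of slots, possibly infinite, during which it is *live*. All honest parties know the current ledger.

## 3 Adaptively Robust Distributed Arrays

### 3.1 Background: What Adaptivity Changes

Three attacks motivate the differences between our definition and that of [FHSW25].

1. The adversary can corrupt everyone that a chosen party talks to. We must therefore exclude some readers.
2. It can remove all holders of a chosen symbol, and then repeat. We therefore protect encoded files, whose symbols can be regenerated from each other.
3. It can corrupt every recipient of a proposer that reaches only $o(N)$ parties. Publication must therefore involve many parties.

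### 3.2 Defining Adaptive Robustness

Let $\Sigma$ be the field with $2^{2\lambda}$ elements. A file is a vector $f\in\Sigma^m$. An encoding maps $f$ to a *handle* $h$ and *shares* $y_1,\dots,y_m$. As in [FHSW25], the array offers the interfaces $\mathsf{Store}(h,i,y)$ and $\mathsf{Get}(h,i)$.

**Definition 1 (Publication).** A file is *published* in a slot if its handle $h$ is live in that slot and there are $m$ distinct parties, all up throughout the slot, the $i$th of which calls $\mathsf{Store}(h,i,y_i)$.

A proposer publishes by running $m$ virtual parties for one slot. These count towards $n$ and receive contacts like everyone else.

**Definition 2 (Adaptive Robustness).** An execution is *$\varepsilon$-robust* if the following holds for every published file and every later slot $\sigma$ in which its handle $h$ is live. There are a set $X$ of at most $\varepsilon N$ parties and a set $E$ of at most $\varepsilon m$ positions such that:

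- *Safety.* An honest call $\mathsf{Get}(h,i)$ returns $y_i$ or $\bot$.
- *Availability.* If $u\notin X$ is up throughout $\sigma$ and calls $\mathsf{Get}(h,i)$ in $\sigma$ with $i\notin E$, then it obtains $y_i$ by the end of $\sigma$.
- *Recoverability.* The file can be computed from the shares $y_i$ with $i\notin E$.

The set $E$ is common to all readers. This keeps the guarantee meaningful when the adversary reacts to the queries, as Corollary 1 shows.

## 4 Our Construction

### 4.1 Overview

**Starting Point: Many Layers.** We run $D$ independent routing networks, called layers. Each has $k$ committees, and every party belongs to one committee per layer. A lookup walks along a path of committees and needs just one informed honest member in each.

Suppose that $O(\lambda k)$ of the $Dk$ committees are broken, chosen with full knowledge of $H$. We show that, after discarding only $O(k)$ parties and $O(k)$ keys, every remaining party reaches every remaining key in more than half of the layers. A writer and a reader of the same key then meet in some layer.

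**How to Revive Committees.** The members of a broken committee cannot find each other through that committee. We therefore treat the *name* of each committee as a key. Its members register under this key, and its neighbors read the registrations to build new routing tables.

Since only $O(k)$ keys fail, only $O(k)$ committees are lost in this step, apart from those with too many members. This is a factor of about $\lambda$ below the damage that we tolerate. Old damage is thus not carried forward.

**How to Bring Parties Back.** A party with useless tables can start its lookups at a party that it is linked to. Its own contacts may have left long ago, but younger parties will have drawn it as a contact. We show that, at all times, any two large sets of honest parties are linked.

**How to Retain Data.** Parties periodically recompute their shares from a few other shares. One such pass turns $\delta m$ unavailable positions into at most $\delta m/2$. This leaves room for the positions that the adversary takes next.

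### 4.2 Repairable Encodings

Repair must regenerate both a symbol and the proof that authenticates it. Appendix B proves the following lemma.

**Lemma 1 (Repairable Encoding).** *There are an encoding, a predicate $\mathsf{Ver}$, and sets $\mathsf{Rep}(i)\subseteq[m]$ of size at most $\rho=\mathrm{poly}(\lambda/\varepsilon)$ with these properties.*

1. *Handles have $\lambda$ bits and shares have at most $4\lambda^2$ bits. The share $y_i$ contains $f_i$, and $\mathsf{Ver}(h,i,y_i)=1$.*
2. *Two different shares accepted by $\mathsf{Ver}$ for the same $(h,i)$ yield a collision for $G$.*
3. *For every set $E$ of at most $\delta m$ positions, there is a set $E^*$ of at most $\delta m/2$ positions with the following property. For $i\notin E^*$, a fixed decoder computes $y_i$ from any collection of correct shares that includes those in $\mathsf{Rep}(i)\setminus E$.*
4. *The file can be computed from any $(1-\delta)m$ of its shares.*

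### 4.3 Construction

The protocol has an upload limit $B$, which may be any integer at least the value $B_0$ of Section 4.5. Set
$$D=72(d+1)\lambda,\qquad L=\Bigl\lceil\frac{Dn}{\lambda k}\Bigr\rceil,\qquad \kappa=\Bigl\lceil\frac{2Rn}{K}\Bigr\rceil,$$
$$g=1+t+6\kappa t,\qquad L'=gDL^2,\qquad J=6(D+m/k).$$
An *epoch* consists of $F+2$ slots. Epochs are numbered from $0$.

**Overall Structure.** A *committee* is a pair consisting of a layer $j\in[D]$ and a label in $\{0,1\}^\ell$. A *key* is either a committee or a position in $[m]$. For every address or key $x$ and every layer $j$, the oracle gives an independent, uniformly random committee $H_j(x)$ in layer $j$. Addresses and keys are separate oracle inputs.

Party $u$ is a *member* of $H_1(u),\dots,H_D(u)$. It *hosts* key $x$ if $H_j(u)=H_j(x)$ for some $j$.

Split labels into $d$ blocks of at most $\lceil\ell/d\rceil$ bits each. Two committees are *adjacent* if they lie in the same layer and their labels differ in at most one block. In particular, a committee is adjacent to itself. Let $W(u)$ be the set of committees adjacent to some committee of $u$. For every $c\in W(u)$, party $u$ keeps a set $T[c]$ of at most $L'$ addresses. Together these sets form its *table*.

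The *path* from address $b$ to key $x$ in layer $j$ is $c^0,\dots,c^d$, where $c^a$ takes its first $a$ blocks from $H_j(x)$ and the rest from $H_j(b)$. Thus $c^0=H_j(b)$, $c^d=H_j(x)$, and consecutive committees are adjacent.

**Setup and Join.** An initial party sets $T[c]$ to the initial members of $c$ if there are at most $L$ of them, and to $\emptyset$ otherwise. It then discards the initial list. A later party starts with empty state and follows the protocol from the next slot on. Every party remembers its contacts permanently.

**Requests.** A party handles a request from $w$ as follows. Each reply repeats the request that it answers.

| Request | Action |
|---|---|
| $(\mathtt{list},c)$ | Reply with $T[c]$, if defined. |
| $(\mathtt{reg},c)$ | If it hosts key $c$, $w$ is a member of $c$, and $\mathsf{Roster}[c]$ has fewer than $L$ entries, add $w$ to $\mathsf{Roster}[c]$. |
| $(\mathtt{roster},c)$ | Reply with $\mathsf{Roster}[c]$, if it hosts key $c$. |
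| $(\mathtt{put},h,i,y)$ | If $h$ is live, it hosts key $i$, and $\mathsf{Ver}(h,i,y)=1$, keep $y$ as its share for $(h,i)$. |
| $(\mathtt{get},h,i)$ | Reply with its share for $(h,i)$, if it has one. |

Shares are kept for as long as their handle is live.

**Traffic Rules.** Let $M=O(\lambda L'+\lambda^2)$ bound the length of all the above requests and replies. Requests are padded to exactly $P=3\kappa M$ bits. Replies are not padded.

If more than $\kappa B$ bits arrive at a party in one round, it ignores all of them. We then call it *swamped* in that slot. Parties also ignore malformed messages and messages that arrive in a round not intended for their type. A $\mathtt{list}$ reply with more than $L'$ addresses is malformed, as is a $\mathtt{roster}$ reply with more than $L$.

**Sponsors.** In the first round of each slot, a party sends a greeting of exactly $\lfloor B/(3t)\rfloor$ bits to each contact. Its *sponsors* for the slot are itself, its contacts, and the senders of the greetings that it accepts in the second round.

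**Accessing a Key.** The procedure $\mathsf{Ask}(V,\mathit{req})$ sends $\mathit{req}$ to every address in $V$. Two rounds later, it takes the first well-formed reply from each party in $V$. If more than $L$ of them replied, it returns nothing. Otherwise it returns these replies.

The procedure $\mathsf{Access}(x,\mathit{req})$ starts in the second round of a slot. It runs the following steps in parallel for every sponsor $b$ and layer $j$, where $c^0,\dots,c^d$ is the path from $b$ to $x$ in layer $j$.

1. Set $V:=\{b\}$.
2. For $a=0,\dots,d$, run $\mathsf{Ask}(V,(\mathtt{list},c^a))$, and replace $V$ by the set of members of $c^a$ that appear in the returned lists.
3. Run $\mathsf{Ask}(V,\mathit{req})$.

It returns all replies obtained in Step 3. There are $d+2$ sequential calls to $\mathsf{Ask}$, so it finishes in round $2+2(d+2)=R$.

**Store and Get.** The call $\mathsf{Store}(h,i,y)$ runs $\mathsf{Access}(i,(\mathtt{put},h,i,y))$. The call $\mathsf{Get}(h,i)$ runs $\mathsf{Access}(i,(\mathtt{get},h,i))$. It returns a received share that $\mathsf{Ver}$ accepts, or $\bot$ if there is none.

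**Maintenance.** In every epoch, party $u$ does the following in parallel with its interface calls.

- *Slot 1.* For each committee $c$ of which it is a member, it runs $\mathsf{Access}(c,(\mathtt{reg},c))$.
- *Slot 2.* For each $c\in W(u)$, it runs $\mathsf{Access}(c,(\mathtt{roster},c))$ and lets $T'[c]$ be the union of the returned rosters.
- *Slot $2+p$, for $p\in[F]$.* Let $h$ be the handle in ledger place $p$, if any. For each position $i$ that $u$ hosts, it runs $\mathsf{Get}(h,i')$ for all $i'\in\mathsf{Rep}(i)$ and applies the decoder. It keeps the result as its share for $(h,i)$ if $\mathsf{Ver}$ accepts it. We call this the *repair slot* of $h$.
- *End of the epoch.* It replaces $T$ by $T'$, and then empties $T'$ and all rosters.

### 4.4 Robustness

Let $U_e$ be the set of parties that are up throughout epoch $e$. Let $U_{-1}$ be the set of honest initial parties.

**Definition 3 (Admissible Executions).** An execution is *admissible* if it satisfies these conditions.

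- **(A1) Overlap.** For every $e\ge0$, we have $|U_{e-1}\cap U_e\cap U_{e+1}|\ge N$.
- **(A2) Resources.** At most $n$ different parties are active during any one epoch. The malicious parties together send at most $nB$ bits per round.
- **(A3) Contacts.** Between any two disjoint sets of $K$ parties that are all up in the same round, there is a link.

These conditions concern only the resulting execution. The adversary need not commit in advance to the $N$ parties that it spares, and it may even choose the contacts, subject to (A3).

**Theorem 1 (Adaptive Robustness).** *With probability at least $1-2^{-\lambda}$ over $H$, every admissible execution is $\varepsilon$-robust or yields an explicit collision for $G$. Moreover:*

- *Every call finishes within $4d+12$ rounds.*
- *In each round, an honest party sends at most $B$ bits and reads at most $\kappa B$ bits. One may take $B=N^{1/d}\cdot\mathrm{poly}(\lambda,t,s,n/N,1/\varepsilon)$, and $\kappa=O(\lambda^2n/(\varepsilon N))$.*
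- *An honest party stores $\mathrm{poly}(\lambda/\varepsilon)$ bits per live handle.*

The next theorem shows that a single batch of random contacts suffices for (A3). Similar entry services are assumed in [PRU03, GP25]. The bootstrap nodes of [FHSW25], which know every party, could also provide one.

**Theorem 2 (Random Contacts).** *Order the honest parties by arrival, with ties broken by the adversary. Suppose that each one draws $t\ge8\lambda n/K$ contacts once its address is fixed. Suppose that, conditioned on the entire past, each draw returns any given earlier party that is still honest and active with probability at least $1/n$. Then, against any adversary, (A3) holds for the entire execution with probability at least $1-2^{-\lambda}$.*

Thus $t=O(\lambda^2n/(\varepsilon N))$ contacts are enough. Both theorems are proved in Appendix C.

### 4.5 Efficiency

We use that at most $J$ keys hash to any one committee. This is event (G3) in Appendix C. It implies that a party hosts at most $DJ$ keys.

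**Latency.** A call waits for at most one slot and runs for one slot. This takes at most $2R=4d+12$ rounds.

**Data Per Node.** A party holds at most $DJ$ shares per live handle. This is at most $4\lambda^2DJ=\mathrm{poly}(\lambda/\varepsilon)$ bits, whereas a file has $2\lambda m>\lambda N$ bits.

**Connections Per Node.** A greeting has at least $B/(6t)$ bits, since $B\ge3t$. A party therefore accepts at most $6\kappa t$ greetings and has at most $g$ sponsors. An access returns at most $gDL$ replies, so $|T'[c]|\le gDL^2=L'$, as required. Finally, $|W(u)|\le2DdN^{1/d}$.

**Communication Complexity.** Greetings cost at most $B/3$ bits per round. A party handles at most $\kappa B/P$ requests per round, so its replies cost at most $\kappa BM/P=B/3$ bits. In one slot it runs at most
$$\omega=s+D+\lceil2DdN^{1/d}\rceil+DJ\rho$$
accesses. Each has at most $gD$ parallel branches, and every set $V$ has at most $LL'$ elements. Its requests therefore cost at most $B/3$ bits per round if
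$$B\ge B_0:=3\,\omega\,gD\,LL'P.$$
No factor on the right depends on $B$. Since $k=\Theta(\varepsilon N/\lambda)$ and $d\le\lambda$, we get $B_0=N^{1/d}\cdot\mathrm{poly}(\lambda,t,s,n/N,1/\varepsilon)$.

Local computation is polynomial in $N$ and the other parameters. We do not count the fixed public description of the encoding as stored data.

## 5 Extensions and Practical Considerations

**Sampling Under Attack.** An adaptive adversary sees the samples of DAS clients before they are answered. It still cannot make many of the clients fail.

**Corollary 1.** *Fix a slot and a handle. Suppose that at most $n$ honest parties each draw a list of at most $s$ positions with fresh coins, such that each entry on its own is uniform in $[m]$. They call $\mathsf{Get}$ on these positions in that slot. Except with probability $2^{-\lambda}$, the following holds. If the execution is $\varepsilon$-robust, and the handle is live and belongs to a previously published file, then all but*
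$$\varepsilon N+6s\varepsilon n+\varepsilon m\log(e/\varepsilon)+\lambda$$
*of the callers that stay up throughout the slot receive all of their shares.*

*Proof.* Fix a set $E$ of at most $\varepsilon m$ positions. Conditioned on the past, each list meets $E$ with probability at most $s\varepsilon$. Let $a=6s\varepsilon n+\varepsilon m\log(e/\varepsilon)+\lambda$. By Fact 1, at least $a$ lists meet $E$ with probability at most $2^{-a}$.

There are at most $(e/\varepsilon)^{\varepsilon m}$ choices of $E$. Hence, except with probability $2^{-\lambda}$, every such set meets fewer than $a$ lists. This includes the set from Definition 2. A caller that fails either has one of these lists or lies in $X$. ∎

For any $\gamma>0$, a suitable $1/\varepsilon=\mathrm{poly}(s,n/N,1/\gamma)$ makes this bound at most $\gamma N$.

**Protecting Individual Items.** The adversary can keep a chosen position unavailable. Precoding prevents it from censoring the item stored there.

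Fix a constant $0<\eta<1$. Take a field $\mathbb F$ whose size is the least power of two above $(\log N)^{1/\eta}$, and take the largest $v$ with $|\mathbb F|^v\le m$. Let the file list the values of a $v$-variate polynomial of degree at most $|\mathbb F|-2$, each repeated equally often. This Reed–Muller code has dimension at least $(|\mathbb F|/v)^v\ge N^{1-\eta-o(1)}$.

To read the value at a point $z$, a party picks a uniform $y\in\mathbb F^v$. For every $\theta\ne0$ it fetches a random copy of the value at $z+\theta y$, and then interpolates. Each query is uniform, so Corollary 1 applies with $s=|\mathbb F|-1$. Thus all but $\gamma N$ honest readers obtain the item they want, even if they all want the same one.

**Unboundedly Many Malicious Parties.** Condition (A2) is used only in Lemma 3, to bound how often a limit is exceeded. If one drops the limits $L$, $L'$, and $\kappa B$, together with the padding, then robustness follows from (A1) and (A3) alone. As in [FHSW25], the cost then depends on the number of malicious parties.

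**Open Problems.** The most pressing problem is concrete efficiency. Our protocol also needs fixed bounds $N$ and $n$, and we do not know whether the coordinated setup can be removed under a malicious majority.

# Appendices

## A Mathematical Tools

**Fact 1 (Chernoff Bound [MU05, Theorem 4.4]).** *If $Q$ is a sum of independent indicator variables and $a\ge6\,\mathbb E[Q]$, then $\Pr[Q\ge a]\le2^{-a}$.*

By stochastic domination, the bound also holds for at most $n$ sequential indicators that each have conditional probability at most $p$, provided $a\ge6np$.

**Fact 2 (Expanders).** *For all $a\ge1$ and $r\ge3$, there is an $r$-regular bipartite multigraph with $a$ vertices on each side such that, for all sets $I,I'$ on opposite sides, the number of edges between them is at most*
$$r|I||I'|/a+2\sqrt{r|I||I'|}.$$

This is the expander mixing lemma, applied to the bipartite Ramanujan multigraphs of [MSS15]. These graphs can be constructed in polynomial time [Coh16].

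## B Repairable Encoding

We first construct a code for one level of a Merkle tree. Let $r_1$ be the least power of two that is at least $2^{16}\lambda^2$. Since $\lambda\ge16$, we have $r_1\le|\Sigma|$.

**Lemma 2 (Cell Code).** *For every power of two $a$, there is a code that maps payloads $w_1,\dots,w_a\in\Sigma$ to cells $z_p=(w_p,w'_p)\in\Sigma^2$, and there are sets $\Gamma(p)\subseteq[a]$ of size at most $4r_1$, with the following property. Suppose that at most $\eta a$ cells are missing, where $\eta\le2\delta$. Then, for all but $\eta a/(8\lambda)$ indices $p$, the cell $z_p$ can be computed from the available cells in $\Gamma(p)$.*

*Proof.* If $2a<r_1$, use a systematic Reed–Solomon code of length $2a$ and dimension $a$, and set $\Gamma(p)=[a]$. At most half of its symbols are missing, so every cell can be recovered.

Otherwise, take the graph of Fact 2 with degree $r_1$ and $a_0=2a/r_1$ vertices per side. It has $2a$ edges. Place a symbol of $\Sigma$ on each edge. Require the symbols at each vertex to form a Reed–Solomon codeword of length $r_1$ and redundancy $r_1/4$.

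This imposes $2a_0\cdot r_1/4=a$ linear constraints, so the code has a subcode of dimension $a$. Choose $a$ edges that form an information set of this subcode, and let them carry the payloads. Pair each of them with one of the other $a$ edges to form a cell. Let $\Gamma(p)$ consist of the cells that have an edge touching an edge of cell $p$. Then $|\Gamma(p)|\le4r_1$.

At most $2\eta a$ edges are missing. Call a vertex *heavy* if more than $r_1/4$ of its edges are missing. Each side has at most $8\eta a/r_1=4\eta a_0$ heavy vertices. Erasure decoding recovers all edges at every other vertex. By Fact 2, the number of edges with two heavy endpoints is at most
$$16\eta^2r_1a_0+8\eta\sqrt{r_1}\,a_0=\eta a\Bigl(32\eta+\frac{16}{\sqrt{r_1}}\Bigr)\le\frac{\eta a}{8\lambda}.$$
Here we used $\eta\le1/(2^9\lambda)$ and $\sqrt{r_1}\ge2^8\lambda$. Every cell that is not recovered contains one of these edges. ∎

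**Proof of Lemma 1.** Identify positions with strings in $\{0,1\}^\mu$. We build a binary tree with a cell $z_p$ for every string $p$ of length $\nu\in\{0,\dots,\mu\}$. It has $\mu+1\le\lambda$ levels.

The payload of leaf $i$ is $f_i$. The payload of an inner node $p$ is $(G(z_{p0}),G(z_{p1}))$, viewed as an element of $\Sigma$. Working upwards from the leaves, we turn the payloads of each level into cells by Lemma 2. The handle is the hash of the root cell. The share $y_i$ consists of the cells $z_p$ for all prefixes $p$ of $i$.

The predicate $\mathsf{Ver}$ checks that the first cell hashes to $h$, and that each later cell hashes to the appropriate half of the payload of its parent. Item 1 is immediate. For item 2, take the first level at which two accepted shares differ. Their cells at that level are different and have the same hash.

For item 3, let $r_2=\lceil128r_1\lambda/\delta\rceil$. For each level $\nu$, take the graph of Fact 2 with degree $r_2$ and both sides equal to $\{0,1\}^{\mu-\nu}$. Write $\Lambda(q)$ for the set of neighbors of a left vertex $q$. Suppose that $I'$ contains at most half of the right side, and let $I=\{q:\Lambda(q)\subseteq I'\}$. Fact 2 gives
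$$r_2|I|\le r_2|I|/2+2\sqrt{r_2|I||I'|},$$
and hence
$$|I|\le16|I'|/r_2\le(8/r_2)\,2^{\mu-\nu}.\tag{2}$$

Define
$$\mathsf{Rep}(i)=\{\,p'q'\;:\;i=pq,\ p'\in\Gamma(p),\ q'\in\Lambda(q)\,\},$$
where $i=pq$ ranges over all splits of $i$ into a prefix and a suffix. This set has size at most $\rho=4r_1r_2\lambda$. The decoder collects the cells in the shares that it is given, and applies Lemma 2 at every level. Additional correct shares can only help it.

Fix $E$ with $|E|\le\delta m$, and fix a level $\nu$. Call a node at this level *missing* if more than half of the leaves below it lie in $E$. At most a $2\delta$ fraction of the nodes are missing. For $i=pq$, the decoder obtains $z_p$ unless one of the following happens.

- Lemma 2 does not recover $z_p$ from the cells in $\Gamma(p)$ that are not missing. This concerns at most a $\delta/(4\lambda)$ fraction of the prefixes $p$.
- Some $p'\in\Gamma(p)$ is not missing, but $p'q'\in E$ for all $q'\in\Lambda(q)$. For fixed $p$, inequality (2) shows that this concerns at most a $4r_1\cdot8/r_2\le\delta/(4\lambda)$ fraction of the suffixes $q$.

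Summing over at most $\lambda$ levels leaves at most $\delta m/2$ exceptional positions. This proves item 3.

For item 4, apply Lemma 2 repeatedly at the leaf level. Each pass divides the number of missing cells by at least $8\lambda$, so eventually none is missing. ∎

## C Proofs of Theorems 1 and 2

We first define three good events, which depend only on $H$. We then show, without using probability, that they make every admissible execution robust. Finally, we bound the probability that they fail.

### C.1 Good Events

Let $Z$ be a set of committees. We say that $Z$ *separates* an address $b$ from a key $x$ if the path from $b$ to $x$ meets $Z$ in at least $D/2$ layers.

- **(G1) Coverage.** For every set $S$ of at least $N/2$ addresses, at most $3\lambda k$ committees have no member in $S$.
- **(G2) Routing.** For every set $Z$ of at most $6\lambda k$ committees, there are a set $X_0$ of at most $K$ addresses and a set $Y$ of at most $K$ keys such that $Z$ separates no address outside $X_0$ from any key outside $Y$.
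- **(G3) Load.** For every committee $c$, in layer $j$ say, at most $J$ keys $x$ satisfy $H_j(x)=c$.

These events quantify over all sets. We may therefore apply them to sets that are defined in hindsight from an execution.

### C.2 The Protocol Works When the Good Events Occur

In this subsection, assume (G1)–(G3) and fix an admissible execution that yields no collision. By Lemma 1, every share that an honest party accepts for a published file is then correct.

Call a committee *crowded* in an epoch if more than $L$ of its members are active at some time in that epoch.

**Lemma 3 (Limits Are Rarely Exceeded).** *At most $\lambda k$ committees are crowded in any epoch. At most $K$ parties are swamped in any slot.*

*Proof.* By (A2), the parties active in an epoch have at most $Dn$ memberships, and $Dn/L\le\lambda k$. Honest and malicious parties together send at most $2nB$ bits per round, so at most $2RnB$ bits arrive during a slot. A swamped party accounts for more than $\kappa B$ of them, and $2Rn/\kappa\le K$. ∎

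**Accessing keys works.** The following definition describes the usable part of the routing tables.

**Definition 4 (Core).** A *core* for epoch $e$ consists of a set $C_e\subseteq U_{e-1}$ of parties and a set $Z_e$ of committees such that:

1. $|U_{e-1}\setminus C_e|\le4K$ and $|Z_e|\le2\lambda k$.
2. For all $u,w\in C_e$ and every $c\in W(u)\setminus Z_e$ of which $w$ is a member, the table with which $u$ enters epoch $e$ satisfies $w\in T[c]$.

A run of $\mathsf{Access}(x,\mathit{req})$ *reaches a set $S$ in layer $j$* if $H_j(x)$ has a member in $S$, every such member handles $\mathit{req}$, and any reply that it gives is among the results.

**Lemma 4 (Access Works).** *Let $(C_e,Z_e)$ be a core for epoch $e$, and let $\sigma$ be a slot of that epoch. Let $S\subseteq C_e$ be a set of at least $N/2$ parties that are up throughout $\sigma$ and not swamped in $\sigma$.*

*Then there are a set $X$ of at most $2K$ parties and a set $Y$ of at most $K$ keys with the following property. If $u\notin X$ is up throughout $\sigma$, then each of its accesses in $\sigma$ to a key $x\notin Y$ reaches $S$ in more than $D/2$ layers.*

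*Proof.* Let $Z$ consist of $Z_e$, the committees crowded in epoch $e$, and the committees with no member in $S$. By Lemma 3 and (G1),
$$|Z|\le2\lambda k+\lambda k+3\lambda k=6\lambda k.$$
Take $X_0$ and $Y$ from (G2), and put $S_0=S\setminus X_0$. By (1), we have $|S_0|\ge K$.

Consider the parties that are up throughout $\sigma$, lie outside $S_0$, and are not linked to any party in $S_0$. By (A3), there are fewer than $K$ of them. Let $X$ consist of these parties and the parties swamped in $\sigma$. Then $|X|\le2K$.

Let $u\notin X$ be up throughout $\sigma$. Then $u$ has a sponsor $b\in S_0$. Indeed, either $u\in S_0$, or $u$ has a contact in $S_0$, or $u$ is a contact of some $b\in S_0$. In the last case $b$ greets $u$, and $u$ accepts the greeting because it is not swamped.

Now let $x\notin Y$. Since $b\notin X_0$, the path $c^0,\dots,c^d$ from $b$ to $x$ avoids $Z$ in more than $D/2$ layers. Fix such a layer. Let $V_a$ be the value of $V$ after iteration $a$ of Step 2. We show by induction that $V_a$ contains every member of $c^a$ that lies in $S$.

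For $a=0$, party $u$ asks only $b$. We have $b\in S\subseteq C_e$ and $c^0\in W(b)\setminus Z_e$. Thus $b$ replies, and by Definition 4 its list contains all members of $c^0$ in $S$.

For $a\ge1$, the committee $c^{a-1}$ has a member $v\in S$, because $c^{a-1}\notin Z$. By induction, $v\in V_{a-1}$. Since $c^a\in W(v)\setminus Z_e$, party $v$ replies with a list that contains all members of $c^a$ in $S$. Every party in $V_{a-1}$ that replies is an active member of $c^{a-1}$, which is not crowded. Hence at most $L$ parties reply, and $\mathsf{Ask}$ returns the list of $v$. This completes the induction.

In Step 3, party $u$ therefore sends $\mathit{req}$ to every member of $c^d=H_j(x)$ in $S$. There is at least one, and each of them handles the request. Since $c^d$ is not crowded, their replies are returned. ∎

**Rebuilding tables works.** The bounds in the next proof do not depend on how much damage the previous core had.

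**Lemma 5 (Cores Persist).** *Every epoch has a core.*

*Proof.* For epoch $0$, take $C_0=U_{-1}$, and let $Z_0$ be the set of committees crowded in epoch $0$. This is a core by the setup and Lemma 3.

Suppose that $(C_e,Z_e)$ is a core for epoch $e$. Let $S$ be $C_e\cap U_e$ without the parties swamped in slot 1 or slot 2 of that epoch. By (A1), Lemma 3, and (1),
$$|S|\ge N-4K-2K\ge N/2.$$
Apply Lemma 4 to both slots, with this same set $S$, and obtain $X_1,Y_1$ and $X_2,Y_2$. Put $C_{e+1}=U_e\setminus(X_1\cup X_2)$. Let $Z_{e+1}$ consist of the committees that lie in $Y_1\cup Y_2$ or are crowded in epoch $e$. Then
$$|U_e\setminus C_{e+1}|\le4K\qquad\text{and}\qquad|Z_{e+1}|\le8k+\lambda k\le2\lambda k.$$

Let $u,w\in C_{e+1}$, and let $w$ be a member of $c\in W(u)\setminus Z_{e+1}$. Party $w$ registers under key $c$ in slot 1. Party $u$ requests the roster of key $c$ in slot 2. Both accesses reach $S$ in more than $D/2$ layers, so they both do so in some layer $j$. Choose a member $v\in S$ of $H_j(c)$.

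Party $v$ hosts key $c$ and handles the registration of $w$. Its roster for $c$ contains only members of $c$ that are active in epoch $e$. There are at most $L$ of these, including $w$, so the size limit cannot exclude $w$. In slot 2, party $u$ receives this roster. Hence $w\in T'[c]$, and $u$ enters epoch $e+1$ with $w\in T[c]$. ∎

**Storing data works.** Fix a core for every epoch. Fix a published file with handle $h$ and shares $y_i$.

**Definition 5 (Safe Files).** The file is *safe after slot $\sigma$* of epoch $e$ if there are a set $A$ of parties and a set $E$ of positions such that:

1. $|(U_{e-1}\cap U_e)\setminus A|\le5K$ and $|E|\le\delta m/2$.
2. For every $i\notin E$, there are more than $D/2$ layers $j$ in which every member of $H_j(i)$ that lies in $A$ holds $y_i$ at the end of $\sigma$.

**Lemma 6 (Store Works).** *The file is safe after the slot in which it is published.*

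*Proof.* Let this slot lie in epoch $e$. Let $A$ be $C_e\cap U_e$ without the parties swamped in the slot. Then $A$ misses at most $5K$ parties of $U_{e-1}\cap U_e$, and so $|A|\ge N/2$. Apply Lemma 4 with $S=A$ to obtain $X$ and $Y$.

Let $E$ consist of the positions that lie in $Y$ or whose storing party lies in $X$. The storing parties are distinct, so $|E|\le3K\le\delta m/2$. For $i\notin E$, the request $(\mathtt{put},h,i,y_i)$ reaches $A$ in more than $D/2$ layers. In each such layer $j$, the members of $H_j(i)$ in $A$ host $i$ and keep $y_i$. ∎

**Retrieving data works.** A safe file remains readable until the end of the following epoch.

**Lemma 7 (Get Works).** *Suppose that the file is safe after a slot $\sigma_0$ of epoch $e$. Let $\sigma$ be a later slot of epoch $e'\in\{e,e+1\}$, with $h$ live from $\sigma_0$ through $\sigma$.*

*Then there are a set $X$ of at most $2K$ parties and a set $E'$ of at most $\delta m$ positions with the following property. If $u\notin X$ is up throughout $\sigma$, then each of its calls $\mathsf{Get}(h,i)$ in $\sigma$ with $i\notin E'$ returns $y_i$. This includes the calls made for repair.*

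*Proof.* Take $A$ and $E$ from Definition 5, and put $U=U_{e-1}\cap U_e\cap U_{e+1}$. The set $A$ misses at most $5K$ parties of $U$. The set $C_{e'}$ misses at most $4K$, because $U\subseteq U_{e'-1}$. Let $S$ be $U\cap A\cap C_{e'}$ without the parties swamped in $\sigma$. By (A1) and (1),
$$|S|\ge N-10K\ge N/2.$$
Apply Lemma 4 to obtain $X$ and $Y$. Let $E'$ consist of $E$ and the positions in $Y$. Then $|E'|\le\delta m/2+K\le\delta m$.

Consider a call by $u\notin X$ with $i\notin E'$. It reaches $S$ in more than $D/2$ layers. One of these layers, say $j$, is among those given for $i$ by Definition 5. Take a member $v\in S$ of $H_j(i)$. Since $v\in A$, it held $y_i$ after $\sigma_0$. Since $v\in U$ and $h$ has remained live, it still holds $y_i$. Its reply is among the results, so the call returns $y_i$. ∎

**Retaining data works.** Each repair slot restores the bounds of Definition 5.

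**Lemma 8 (Repair Works).** *Suppose that the file is safe after a slot of epoch $e$, and that $h$ is live from that slot through its repair slot $\sigma$ in epoch $e+1$. Then the file is safe after $\sigma$.*

*Proof.* Lemma 7 gives sets $X$ and $E'$ for slot $\sigma$. Apply item 3 of Lemma 1 to $E'$, and obtain $E^*$ with $|E^*|\le\delta m/2$. Put $A^*=U_{e+1}\setminus X$. This set misses at most $2K$ parties of $U_e\cap U_{e+1}$.

Suppose that $u\in A^*$ hosts a position $i\notin E^*$. In slot $\sigma$, party $u$ obtains all shares in $\mathsf{Rep}(i)\setminus E'$, and it accepts no incorrect share. It therefore computes and keeps $y_i$. Thus $A^*$ and $E^*$ satisfy Definition 5, with the second condition holding in all $D$ layers. ∎

### C.3 The Good Events Occur

**Lemma 9.** *Events (G1)–(G3) all occur with probability at least $1-2^{-\lambda}$.*

*Proof.* We have $144\lambda\le D\le144\lambda^2$ and $k\le N/(2^{15}\lambda)$. Hence $Dk\le\lambda N/2$, and the number of keys is $Dk+m\le2^{2\lambda}$. We show that each event fails with probability at most $2^{-2\lambda}$.

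*(G1).* It suffices to consider sets $S$ of size $a=\lceil N/2\rceil$. Fix such a set, and fix a set $Z$ of more than $3\lambda k$ committees, of which $\zeta_j$ lie in layer $j$. The probability that no committee in $Z$ has a member in $S$ is
$$\prod_{j=1}^D(1-\zeta_j/k)^a\le\exp(-a|Z|/k)\le2^{-3\lambda a}.$$
There are at most $2^{\lambda a}$ choices of $S$ and at most $2^{Dk}\le2^{\lambda a}$ choices of $Z$. So (G1) fails with probability at most $2^{-\lambda a}\le2^{-2\lambda}$.

*(G2).* Fix $Z$ with $|Z|\le6\lambda k$, and define $\zeta_j$ as before. Fix a *matching* of size $K$, meaning pairs $(b_1,x_1),\dots,(b_K,x_K)$ with distinct addresses and distinct keys. For each pair and each layer, consider the indicator that the corresponding path meets $Z$. These $KD$ indicators depend on disjoint sets of oracle values, so they are independent.

Each of the $d+1$ committees on a path is uniform in its layer. An indicator for layer $j$ therefore has mean at most $(d+1)\zeta_j/k$. The sum of all indicators has mean at most
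$$K(d+1)|Z|/k\le6\lambda(d+1)K=KD/12.$$
If $Z$ separates all $K$ pairs, the sum is at least $KD/2$. By Fact 1, this has probability at most $2^{-KD/2}$.

There are at most $2^{Dk}=2^{KD/4}$ choices of $Z$ and at most $2^{3\lambda K}$ matchings. Hence, except with probability
$$2^{-KD/4+3\lambda K}\le2^{-33\lambda K},$$
no set of at most $6\lambda k$ committees separates all pairs of a matching of size $K$.

In that case, given $Z$, take a maximal matching of pairs that $Z$ separates. It has fewer than $K$ pairs. Let $X_0$ be its addresses and $Y$ its keys. By maximality, every separated pair has its address in $X_0$ or its key in $Y$. This is (G2).

*(G3).* The number of keys that hash to a fixed committee is binomial with mean $(Dk+m)/k=J/6$. By Fact 1 and a union bound, (G3) fails with probability at most $Dk\,2^{-J}\le2^{2\lambda-6D}\le2^{-2\lambda}$. ∎

### C.4 Proof of Theorem 1

By Lemma 9, we may assume (G1)–(G3). Section 4.5 gives the efficiency bounds. Consider an admissible execution that yields no collision, and a file published in a slot $\sigma_0$ of epoch $e_0$. Safety follows from items 1 and 2 of Lemma 1.

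By Lemma 6, the file is safe after $\sigma_0$. By Lemma 8 and induction, it is safe after its repair slot in every later epoch, for as long as its handle is live.

Let $\sigma$ be a slot after $\sigma_0$ in which the handle is live, and let $e$ be its epoch. If $e=e_0$, apply Lemma 7 starting from $\sigma_0$. If $e>e_0$, the file is safe after some slot of epoch $e-1$, and we apply Lemma 7 starting from that slot. In both cases, availability holds with at most $2K\le\varepsilon N$ excluded parties and at most $\delta m\le\varepsilon m$ excluded positions. Recoverability follows from item 4 of Lemma 1. ∎

### C.5 Proof of Theorem 2

Suppose that (A3) fails for two sets of $K$ parties. Go through their union in order of arrival, and stop as soon as $K/2$ members of one set have appeared. Call these members $O$. More than $K/2$ members of the other set are still to come. Let $O'$ consist of $K/2$ of them.

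Corruptions and departures are permanent, and all of these parties are up in a common round. The following event has therefore occurred:

> Each party in $O'$ joins as an honest party while all parties in $O$ are honest and active, and it draws no contact in $O$.

Now fix any two disjoint sets $O,O'$ of $K/2$ addresses. Whenever a party in $O'$ joins in this situation, each of its draws misses $O$ with conditional probability at most $1-K/(2n)$. The event requires $tK/2$ such misses, so its probability is at most
$$\exp\bigl(-tK^2/(4n)\bigr)\le2^{-2\lambda K}.$$
There are at most $2^{\lambda K}$ pairs $(O,O')$. Hence (A3) fails at some point of the execution with probability at most $2^{-\lambda K}\le2^{-\lambda}$. ∎
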